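# Recall and Reputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do elections eventually put good politicians in office, whichever equilibrium is played? We study repeated elections with hidden effort in which short-lived voters may bring back anyone they have dismissed. Some politicians are good types who always exert full effort. With costless replacement, and apart from at most one discount factor, every Nash equilibrium selects good types if and only if the highest effort that can be extracted from an opportunist in every term is below the prior probability of a good type. With binary effort and small replacement costs, we prove a conjecture left open by Kartik, Lipnowski, and Pei, and we do so without their stationarity refinement. When no effort is sustainable, selection also occurs in finite pools with correlated types and, with finitely many efforts and full-support signals, at the best possible order of speed. Without recall, the guarantee fails.

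## 1. Introduction

The power to dismiss an agent serves two purposes. It gives the agent a reason to work, and it lets the principal look for a better agent. The theory of elections began with the first purpose (Barro, 1973; Ferejohn, 1986) and later took up the second (Banks and Sundaram, 1993; Fearon, 1999). The case for the second rests on the long run: voters make mistakes, but they should find a good officeholder in the end. Will they, when opportunists can imitate good politicians and no voter has a reason to experiment?

Kartik, Lipnowski, and Pei (2025), hereafter KLP, answer this question for a class of equilibria. In their model effort is binary and a dismissed politician never returns. They consider *personal symmetric* equilibria, in which every career is an independent copy of the first. All such equilibria eventually deliver permanent effort exactly when an opportunist cannot be induced to work in every term. The refinement fixes the value of a replacement once and for all. It excludes, for instance, that a challenger's effort depends on how his predecessor left. KLP raise the conjecture that their guarantee survives *recall*, the option to reappoint former officeholders, and they leave it open. They also leave open the case of a finite pool.

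This paper allows recall and a general effort technology, and it considers all Nash equilibria. The answer is a comparison of two numbers. The first is the share $\pi_0$ of good types. It is also the expected effort of a randomly drawn politician who has no incentives at all. The second is the highest effort $\bar a$ that the threat of dismissal can extract from an opportunist in every term. Theorem 1 shows that good government is guaranteed in the long run if and only if

$$\bar a<\pi_0 .$$

When this inequality holds, the expected total number of terms served by opportunists is bounded across all equilibria. When it fails, a fixed set of insiders can rotate in office forever, even if all of them are opportunists. With binary effort, $\bar a$ is either $0$ or $1$, so the prior drops out and KLP's condition reappears.

Recall works because the best reputation in the pool is never thrown away. A voter can always appoint its holder, so it is a standard that every officeholder must meet. As a maximum of martingales, this standard is a submartingale and must settle down. We show that each new entrant has a chance, bounded away from zero, of pushing it up. Hence entry stops. The politicians who keep serving cannot be opportunists, because an opportunist cannot meet the standard forever.

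Two further theorems complete the analysis. Theorem 2 treats the case $\bar a=0$. In a finite pool with arbitrarily correlated types, a good politician is found whenever one exists. With finitely many efforts and full-support signals, opportunists serve $O(N)$ terms in a pool of size $N$ and $\Theta(1/\pi_0)$ terms in an infinite pool. No method of search achieves a better order.

Theorem 3 shows that recall is needed. In KLP's own game, with patient politicians and rare good types, there is a perfect Bayesian equilibrium with a self-enforcing term limit. Every good politician is dismissed, at parameters for which all personal symmetric equilibria select one.

**Beyond Electoral Accountability.** Recall is the normal case in markets. A customer can go back to a seller she once left, and a firm can rehire a contractor. There, our results say when customers who care only about their own purchase will end up buying only from reliable sellers. They also identify a cost of permanent exclusion. A dismissed agent with a good record constrains his successors only if he can be brought back.

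**Related Literature.** The closest paper is KLP, whose model we extend. We use three of their ideas. Unsustainable effort requires growing continuation values (their Lemmas 2 and 3). High effort limits the growth of reputation (their Lemmas 15 and 16). And effort requires retention after some favorable signal, which lets reputations climb (their Lemmas 9 and 10). Their argument needs each step only with positive probability, because independent careers repeat the same trial. Here careers are dependent and may be interrupted, and the value of a replacement varies with the history. We therefore need uniform versions of these steps, and we replace repeated trials with the submartingale argument.

Anesi and Buisseret (2022) construct an approximately first-best equilibrium with patient voters. Hörner (2002) shows how competition can sustain reputational incentives, in contrast with the single-agent result of Cripps, Mailath, and Samuelson (2004). KLP also describe unpublished work by Deb and Fanning on competing firms, and by Ali on pure Markov equilibria with two politicians, in which effort does not come from selection. We know those two papers only through that description. Our recursive arguments follow Abreu, Pearce, and Stacchetti (1990). One step applies Gossner's (2011) entropy form of the Fudenberg and Levine (1992) learning bound to the opportunistic type.

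Our voters face a bandit problem with strategic arms. Banks and Sundaram (1992) show that myopic choice is optimal when independent, nonstrategic arms have one of two reward distributions. Braverman, Mao, Schneider, and Weinberg (2019) and Esmaeili, Shin, and Slivkins (2023) study strategic arms that face a committed algorithm. Our voters commit to nothing.

## 2. Model

**Setting.** There is an infinite pool of long-lived politicians and a new voter in each period $t=0,1,\dots$. A period begins with the draw of a public randomization device. The voter then appoints an officeholder $i_t$, who is either someone who has served before or a fresh draw from the pool. Politicians are numbered in the order in which they are drawn. The voter pays a cost $c\ge0$ if $t\geq1$ and $i_t\ne i_{t-1}$. A period in which $i$ holds office is a *term* of $i$, and he *enters* in his first term.

The officeholder privately chooses effort $a_t$ from a compact set $A\subseteq[0,1]$ that contains $0$ and $1$. A public signal $s_t$ is drawn from a finite set $S$ according to $f_{a_t}$, where

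$$f_a=af_1+(1-a)f_0 .$$

We assume that $f_0\neq f_1$ and that $f_1$ has full support. The voter's payoff is $a_t$ less any cost she pays.

Each politician is *good* with probability $\pi_0\in(0,1)$, independently of the others, and knows only his own type. A good type always chooses effort $1$. Otherwise he is an *opportunist*, with payoff

$$(1-\delta)\sum_{t\ge0}\delta^t\,\mathbf 1\{i_t=i\}\,[1-k(a_t)].$$

Here $\delta\in(0,1)$, and $k$ is continuous and strictly increasing, with $k(0)=0$ and $k(1)<1$.

**Interpretations.** KLP's technology is the *binary case*: $A=\{0,1\}$ and $k(1)=\kappa$. Linearity of $f_a$ is then no restriction. The model also covers the standard case in which each term is a success or a failure and effort, suitably normalized, is the probability of success.

**Strategies and equilibria.** Voters condition on the whole public history. An opportunist may also condition on his own past efforts. Everyone may randomize. An **equilibrium** is a Nash equilibrium.

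Let $\mathcal F_t$ be the public information just after the appointment in period $t$. Politician $i$'s *reputation* is $\pi^i_t=\mathbb P(i\text{ is good}\mid\mathcal F_t)$. Let $e_t$ be the officeholder's expected effort given $\mathcal F_t$ and given that he is an opportunist. We set $e_t=1$ if his reputation is $1$. When $i_t=i$, the effort expected by the voter and the updated reputation are

$$\alpha_t=\pi^i_t+(1-\pi^i_t)e_t,\qquad \pi^i_{t+1}=\pi^i_t\,\frac{f_1(s_t)}{f_{\alpha_t}(s_t)}. \tag{2.1}$$

By independence, reputations do not change out of office. Define the **standard** $M_t=\sup_i\pi^i_t$, which is at least $\pi_0$. A voter can appoint the politician with the best reputation, so every equilibrium satisfies

$$\alpha_t\ge M_t-c\quad\text{almost surely.} \tag{2.2}$$

This is the only property of voters' behavior that our positive results use.

**Proposition 1.** *The game has an equilibrium.*

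## 3. Results

Following KLP, an equilibrium attains **eventual full effort** if almost surely $a_t=1$ for all large $t$. Let $L$ be the total number of terms served by opportunists. An equilibrium attains **selection** if $L<\infty$ almost surely. Selection implies eventual full effort.

For continuation values $w\in[0,1]^S$, let

$$J(w)=\max_{a\in A}\big\{(1-\delta)[1-k(a)]+\delta f_a\cdot w\big\},$$

and let $B(w)$ be the set of maximizers.

**Definition (Sustainable effort).** *Effort $a$ is sustainable if $a\in B(w)$ for some $w\in[0,1]^S$ with $\max_s w(s)\le J(w)$. It is strictly sustainable if the inequality can be made strict. The highest sustainable effort is $\bar a$.*

The inequality says that no signal requires a reward larger than the officeholder's current value. The same incentives can then be offered in every term, by retaining him with probability $w(s)/J(w)$. Zero effort is sustainable, and $\bar a$ exists by compactness. It depends on neither $\pi_0$ nor $c$.

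For an illustration, let $A=[0,1]$, let $k$ be convex and differentiable, and let a term succeed with probability $p_a=p_0+(p_1-p_0)a$, where $p_1>p_0$. Then $a>0$ is sustainable exactly when

$$k'(a)(1-\delta p_a)\le\delta(p_1-p_0)[1-k(a)].$$

In the binary case, $\bar a=1$ is KLP's Condition FEI (Full Effort Incentives), and otherwise $\bar a=0$. Table 1 compares the results for that case.

| | No recall, personal symmetric equilibria | No recall, all equilibria | Recall, all equilibria |
|---|---|---|---|
| FEI holds | No (KLP) | No (KLP) | No (KLP) |
| FEI fails | Yes (KLP) | Not in general (Theorem 3) | Yes (Corollary 1) |

*Table 1. Is eventual full effort guaranteed, with binary effort and a small replacement cost?*

### 3.1. Main Result

**Theorem 1.** *Fix $(A,k,f,\pi_0)$ and let $c=0$. For every $\delta$, with at most one exception, the following are equivalent:*

1. *Every equilibrium attains eventual full effort.*
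2. *Every equilibrium attains selection.*
3. *$\mathbb E[L]$ is bounded across all equilibria.*
4. *$\bar a<\pi_0$.*

*Moreover, for every $\delta$, statement 4 implies the other three for all sufficiently small $c\geq0$.*

The possible exception is the discount factor at which $\bar a$ first reaches $\pi_0$. In the binary case there is no exception.

**Corollary 1.** *In the binary case, for every $(\kappa,\delta,f,\pi_0)$ there is $\bar c>0$ with the following property. If $c\le\bar c$, then every equilibrium of the game with recall attains eventual full effort if and only if Condition FEI fails.*

This proves the conjecture about recall for small replacement costs. Section 4 shows that it is false for some larger costs that KLP's assumptions allow.

### 3.2. What Prevents Selection?

**Proposition 2.**

1. *Suppose $a>0$ is strictly sustainable. There is an integer $K$ such that, whenever $\pi_0+c\le a$, some equilibrium gives office only to the first $K$ politicians. If $\bar a<1$, this equilibrium does not attain eventual full effort.*
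2. *If $\bar a=1$ and $c<1-\pi_0$, some equilibrium does not attain eventual full effort.*

In part 1 the insiders form a queue, and poor performance sends the incumbent to the back. This threat makes an insider with a poor reputation at least as productive as an outsider, who would have no prospect of staying and would shirk. An insider whose reputation exceeds the prior is always retained, so nobody out of office ever has a reputation above $\pi_0$. With probability $(1-\pi_0)^K$ all the insiders are opportunists. This probability tends to one as good types become rare.

Part 2 adapts KLP's Lemma 14 to our effort technology.

### 3.3. What Guarantees Selection?

**Proposition 3.** *Suppose $\bar a<\pi_0$. There are $\bar c>0$ and $C<\infty$ such that, if $c\le\bar c$, then in every equilibrium the expected number of entrants and $\mathbb E[L]$ are both at most $C$.*

An opportunist who works above $\bar a$ must be promised a higher value after some signal. Values are bounded, so every term carries a chance that he soon holds office while expected to work less than $\pi_0$. Voters tolerate such a term only if they overestimate his effort, and they can do so only a bounded number of times in expectation. So each opportunist serves a bounded expected number of terms.

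The main difficulty is to rule out an endless stream of entrants. Suppose the standard is near one. An entrant would have to work almost fully for a long time, and no such plan is incentive compatible. Entry therefore occurs only when the standard has room to rise.

Now follow an entrant. Whenever he is expected to exert appreciable effort, he must have a chance of returning to office after a favorable signal. Since he cannot imitate the good type indefinitely, some of these signals raise his reputation. The climb can be cut off only at a term in which he is expected to exert almost no effort. But by (2.2), he is appointed to such a term only if his reputation is already close to the standard. One more favorable signal then raises the standard itself.

Each entry thus adds a fixed amount to the expected quadratic variation of $M_t$. That quantity is at most one, because $M_t$ is a submartingale in $[0,1]$.

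### 3.4. How Long Does Selection Take?

We now also allow a **finite pool** of $N$ politicians, any of whom may be appointed in any period. Their types have an arbitrary joint distribution. Let $G$ be the event that the pool contains a good type, and assume $\mathbb P(G)>0$.

**Theorem 2.** *Suppose $\bar a=0$ and $c=0$.*

1. *In every equilibrium with a finite pool, $L<\infty$ almost surely on $G$.*
2. *Suppose also that $A$ is finite and $f_0$ has full support. There is a constant $C$, depending only on $(A,k,\delta,f)$, such that every equilibrium satisfies*
$$\frac{1-\pi_0}{\pi_0}\le\mathbb E[L]\le C\,\frac{1-\pi_0}{\pi_0}$$
*with the infinite pool, and $\mathbb E[L\mid G]\le C(N-1)$ with a pool of size $N$.*

The lower bound holds for every strategy profile. It would hold even if each type were revealed after one term. Likewise, if exactly one of $N$ symmetric politicians is good, any search gives opportunists at least $(N-1)/2$ terms on average. So hidden effort, imitation, myopic voting, and the worst choice of equilibrium together cost only a constant factor.

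### 3.5. Why Is Recall Needed?

Consider KLP's original game, with binary effort, no recall, and no public randomization. By a *perfect Bayesian equilibrium* we mean a profile in which everyone optimizes at every history and reputations follow (2.1) at every history, on or off the path.

**Theorem 3.** *In KLP's game, suppose $f_0$ has full support. For every $\kappa$ there is $\bar\delta<1$ with the following property. If $\delta>\bar\delta$ and Condition FEI fails, there are an integer $n$ and $\bar\pi>0$ such that, whenever $c<\pi_0<\bar\pi$, some perfect Bayesian equilibrium has nobody serving more than $n$ terms. In this equilibrium, shirking almost surely has a positive long-run frequency.*

Condition FEI fails at every $\delta$ if $\kappa\ge1-\min_s f_1(s)/f_0(s)$, so the hypotheses hold on an open set of parameters.

The equilibrium departs from KLP's refinement in one respect. An incumbent who starts well is protected for $n$ terms, in the sense that dismissing him early installs a caretaker who shirks. This protection is valuable enough to make newcomers work. A working newcomer is in turn attractive enough to displace any incumbent whose protection has expired. The dismissed incumbent's reputation leaves with him, so no standard accumulates.

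## 4. Discussion

**Several kinds of opportunists.** Voters need not know an opportunist's cost or patience. Different kinds may then slacken at different times, but selection survives.

**Proposition 4.** *Suppose each opportunist privately draws $(k,\delta)$ from a common finite distribution, independently of the others. Types who always choose zero effort may be included. If $\bar a<\pi_0$ for every $(k,\delta)$ in the support, the conclusion of Proposition 3 holds.*

**Larger replacement costs.** KLP assume only that $c<\min\{\pi_0,1-\pi_0\}$. This is not enough for Corollary 1. Take binary effort and a binary signal that equals effort with probability $0.6$. Let $\pi_0=\delta=1/2$, $\kappa=0.14$, and $c=0.3$. Work requires $w(1)-w(0)\ge0.7$, and sustainability would then force $w(1)\le0.58$. So FEI fails.

Let each entrant work in his first term. After a failure he is replaced by a fresh draw. After a success he serves two more terms, shirks in both, and is then replaced by a fresh draw. An opportunist appointed against this schedule shirks.

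Initial effort costs $0.07$ and gains $0.5\times0.2\times0.75=0.075$, so it is optimal. No reputation exceeds $9/13$. A scheduled replacement gives the voter $0.7>9/13$. A scheduled retention gives her at least $0.4>9/13-0.3$. This is an equilibrium, and it does not attain eventual full effort.

**Nonlinear monitoring.** The proof of part 2 of Theorem 2 does not use linearity of $f_a$, provided every $f_a$ has full support. Theorem 1 does need it. Let $A=\{0,\frac12,1\}$, with costs $0$, $0.1$, and $0.9$. Let $\delta=1/2$, $\pi_0=0.6$, and $c=0$. Let the distributions of a low, middle, or high signal be

$$f_0=(.91,.08,.01),\qquad f_{1/2}=(.10,.80,.10),\qquad f_1=(.05,.80,.15).$$

Full effort is never optimal, so $\bar a\le1/2<\pi_0$. Suppose voters retain after the middle signal and otherwise draw afresh, and that unscheduled appointees shirk. Opportunists then choose $1/2$. Each voter gets $0.8$, and no reputation exceeds $9/13$. This is an equilibrium in which everyone is dismissed. Linearity excludes it by ensuring that effort can be rewarded only through signals that also favor the good type.

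**Beliefs off the path.** Our positive results hold under every refinement of Nash equilibrium. When $c=0$, the profiles in Proposition 2 can be completed to weak perfect Bayesian equilibria: after a voter deviates, everyone continues as if that period had not occurred. We do not claim that they survive if Bayes' rule is also imposed after such deviations.

## 5. Conclusion

When former officeholders can be reappointed, the long-run guarantee from elections does not require stationary expectations. It requires that a disciplined opportunist be less productive than an undisciplined random draw. In that case the best reputation in the pool becomes a standard that only good types can keep meeting. Otherwise voters may remain content with opportunists forever. Without recall, even the impossibility of discipline does not guarantee selection.

## A. Proof Appendix

Call a signal *favorable* if $f_1(s)>f_0(s)$ and *unfavorable* if $f_1(s)<f_0(s)$. Let $S^+$ be the set of favorable signals, and put

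$$f_*=\min_s f_1(s),\quad R=\max_s\frac{f_0(s)}{f_1(s)},\quad \gamma=\min_{s\in S^+}\Big(1-\frac{f_0(s)}{f_1(s)}\Big),\quad \tau=\sum_{s\in S^+}[f_1(s)-f_0(s)].$$

Thus $R>1$ and $f_*,\gamma,\tau\in(0,1]$. Write $\mathbb P^i_O$ and $\mathbb P^i_G$ for the law of play conditional on $i$ being an opportunist and being good, respectively. Statements about conditional probabilities hold almost surely.

### A.1. Equilibrium Existence

**Proof of Proposition 1.** Ignore the randomization device, so that there are countably many public histories. A *profile* $z$ assigns a mean effort $e\in[0,1]$ to every history that ends in an appointment. It assigns a lottery over the finitely many available politicians to every history at which a voter moves. Profiles form a compact convex set in the product topology.

Given $z$, define reputations everywhere by (2.1). They are positive and continuous in $z$, since $f_\alpha(s)\ge\pi f_1(s)>0$. An opportunist faces a discounted control problem in which appointments follow $z$ and other politicians' signals have law $f_\alpha$. His optimal value at any history is a uniform limit of finite-horizon values, and so is continuous in $z$.

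Map $z$ to the set of profiles in which each voter's lottery is optimal against $z$ and each mean effort lies in $\operatorname{conv}B(W)$. Here $W$ is the officeholder's vector of optimal continuation values under $z$. This correspondence has a closed graph and nonempty convex values. It has a fixed point by the Kakutani–Fan–Glicksberg theorem. Let opportunists mix over $B(W)$ with the prescribed mean. They then attain their optimal values, so we have an equilibrium. ∎

We will reuse this argument with the voters' best replies replaced by other appointment rules that have a closed graph and nonempty convex values.

### A.2. The Main Theorem

#### A.2.1. Proof Overview

Lemma 1 shows that an opportunist in office has a uniform chance of soon holding office with low effort. Lemma 2 limits how often voters can overestimate his effort. Together they bound his number of terms. Lemma 3 shows that a high standard blocks entry, and Lemma 4 shows that each entry moves the standard. These bound the number of entrants and give Proposition 3. We then construct the equilibria of Proposition 2.

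#### A.2.2. Preliminary Calculations

This subsection applies to finite and infinite pools, with any joint distribution of types.

Fix politician $i$ and the strategies of everyone else. Given the types, the likelihood of a history factors into one term per player. Each term involves only the public history and that player's own type and choices. Hence, given the public history and his own type, $i$'s past efforts are independent of the others' types and efforts. An opportunistic $i$ therefore faces a discounted control problem whose state is the public history.

Let $V_t\in[0,1]$ be the value of this problem at $\mathcal F_t$, and let $W_t(s)$ be its expected value in period $t+1$ if $s_t=s$. If $i$ best responds, then $\mathbb P^i_O$-almost surely each of his terms satisfies

$$V_t=J(W_t),\qquad a_t\in B(W_t),\qquad W_t(s)=\mathbb E^i_O\big[\delta^{t'-t-1}V_{t'}\mid\mathcal F_t,\,s_t=s\big]. \tag{A.1}$$

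Here $t'$ is the date of his next term, and the variable in brackets is zero if there is none. The last formula applies to signals of positive conditional probability. When $e_t>0$, these are all signals.

**Lemma 1.** *Let $b\in(\bar a,1]$. There are an integer $T\ge1$ and $\varepsilon\in(0,1)$, depending only on $(b,A,k,\delta,f)$, such that if $i$ best responds, then in each of his terms $t$,*

$$\mathbb P^i_O\big(i_u=i\text{ and }e_u<b\text{ for some }u\in[t,t+T]\ \big|\ \mathcal F_t\big)\ge\varepsilon .$$

*If $A$ is finite, $\bar a=0$, and $f_0$ has full support, the same holds with $e_u=0$ in place of $e_u<b$.*

**Proof.** The set of $w\in[0,1]^S$ for which $B(w)$ meets $[b,1]$ is compact. On it $\max_s w(s)>J(w)$, because $b>\bar a$. So there is $g\in(0,1)$ such that $\max_s w(s)\ge J(w)+2g$ on this set.

Consider a term $u$ of $i$ with $e_u\ge b$. By (A.1), $B(W_u)$ meets $[b,1]$. Hence some signal $s$ has $W_u(s)\ge V_u+2g$. This signal has probability at least $bf_*$. Conditional on it, the variable $\delta^{u'-u-1}V_{u'}$ lies in $[0,1]$ and has mean at least $V_u+2g$. It is therefore at least $V_u+g$ with probability at least $g$. So, with conditional probability at least $bf_*g$, his next term $u'$ satisfies

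$$V_{u'}\ge V_u+g\qquad\text{and}\qquad u'-u\le D:=1+\lfloor\log g/\log\delta\rfloor .$$

Start at $t$ and repeat this step until a term with $e_u<b$ is reached. The step cannot succeed $n=\lfloor1/g\rfloor+1$ times in a row, because values lie in $[0,1]$. The claim follows with $T=nD$ and $\varepsilon=(bf_*g)^n$.

For the last statement, take $b=\min(A\setminus\{0\})$. Then $B(W_u)$ meets $[b,1]$ whenever $e_u>0$. Repeat the argument with $\min_{a,s}f_a(s)>0$ in place of $bf_*$. ∎

Call a term with $e_u<b$ *slack*. Each slack term lies in at most $T+1$ of the windows $[t,t+T]$. Summing Lemma 1 over $t$ gives

$$\mathbb E^i_O[\text{number of terms of }i]\le\frac{T+1}{\varepsilon}\,\mathbb E^i_O[\text{number of slack terms of }i]. \tag{A.2}$$

**Lemma 2.** *Suppose $\pi_0^i<1$, and let $Z_t=-\log(1-\pi^i_t)\geq 0$. For every $n$,*

$$2\tau^2\,\mathbb E^i_O\sum_{t<n}\mathbf 1\{i_t=i\}(\alpha_t-e_t)^2\le\mathbb E^i_O[Z_0-Z_n].$$

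**Proof.** Under $\mathbb P^i_O$, Bayes' rule makes $1/(1-\pi^i_t)$ a supermartingale. By Jensen's inequality, so is $Z_t$. In a term of $i$, the signal has law $f_{e_t}$, and

$$Z_t-Z_{t+1}=\log\frac{f_{e_t}(s_t)}{f_{\alpha_t}(s_t)}.$$

The expected decrease is thus the relative entropy of $f_{e_t}$ with respect to $f_{\alpha_t}$. Their total variation distance is $\tau|\alpha_t-e_t|$. Apply Pinsker's inequality and sum over $t$. ∎

#### A.2.3. Selection

Return to the infinite pool with independent types, and suppose $\bar a<\pi_0$. Fix $b\in(\bar a,\pi_0)$, and take $T$ and $\varepsilon$ from Lemma 1. No constant below depends on $c$ or on the equilibrium.

Let $o^i_t=(1-\pi^i_t)/\pi^i_t$ be the odds against $i$. They are constant out of office. In a term of $i$ they are multiplied by $f_{e_t}(s_t)/f_1(s_t)$. Writing $d=1-e$, we have

$$\frac{f_e(s)}{f_1(s)}\le\min\{R,\exp(Rd)\}\ \text{ for all }s,\qquad \frac{f_e(s)}{f_1(s)}\le1-\gamma d\ \text{ for }s\in S^+. \tag{A.3}$$

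Conditional on $\mathcal F_t$ with $\pi^i_t<1$, the density of $\mathbb P^i_O$ with respect to $\mathbb P^i_G$ on $\mathcal F_u$ is $o^i_u/o^i_t$. This has two consequences. First, when $\pi_t^i<1$, Lemma 1 holds under $\mathbb P^i_G$ with $\varepsilon R^{-T}$ in place of $\varepsilon$. Second, given a term of $i$ and a signal that leaves his reputation below one, the waiting time until his next term has the same law under both measures.

**Lemma 3.** *There are $m\in(\pi_0,1)$ and $c_1>0$ such that, if $c\le c_1$, then in every equilibrium entry occurs only when $M_t\le m$.*

**Proof.** Choose $\xi>0$ so small that

$$\frac{\pi_0}{(1-\xi)^T}\le\frac{1+\pi_0}2\qquad\text{and}\qquad\xi<\frac{(1-\pi_0)(1-b)}2 .$$

Choose $m\in(\pi_0,1)$ with $R^T(1-m)/m\le\xi/2$, and let $c_1=\xi/2$.

Suppose that, with positive probability, $i$ enters at $t$ while $M_t>m$. Applying (A.3) to the politician with the best reputation gives $M_u\ge1-\xi/2$ for all $u\in[t,t+T]$. By (2.2), $\alpha_u\ge1-\xi$ at those dates.

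Since $f_\alpha\ge\alpha f_1$, equation (2.1) gives $\pi^i_{u+1}\le\pi^i_u/(1-\xi)$. Hence $\pi^i_u\le(1+\pi_0)/2$ throughout the window. A slack term of $i$ in the window would have

$$1-\alpha_u=(1-\pi^i_u)(1-e_u)\ge\frac{(1-\pi_0)(1-b)}2>\xi .$$

So there is almost surely no such term, which contradicts Lemma 1. ∎

**Lemma 4.** *There are an integer $H$ and constants $\beta>0$ and $c_2\in(0,c_1]$ such that, if $c\le c_2$, then in every equilibrium, whenever entry occurs at $t$,*

$$\mathbb E\Big[\sum_{u=t}^{t+H-1}(M_{u+1}-M_u)^2\ \Big|\ \mathcal F_t\Big]\ge\beta .$$

**Proof.** Put

$$m'=\frac{1+m}2,\qquad\zeta=\frac{\gamma\pi_0(1-m')}{12},\qquad c_2=\min\{c_1,\zeta\}.$$

Note that $\zeta\le m'-m$ and $\zeta\le1/2$. Let $i$ be the entrant, and drop the superscript on his odds. We show that, with probability bounded away from zero, $M$ rises by at least $\zeta$ within a bounded time.

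*Step 1: Terms with almost no effort.* Suppose $i$ holds office at $u$ with $e_u<\zeta$ and reputation $p\in[\pi_0/2,m']$. By (2.2),

$$M_u\le p+e_u+c\le p+2\zeta .$$

By (A.3), a favorable signal multiplies his odds by at most $1-\gamma/2$. His reputation then becomes at least

$$\frac{p}{1-\gamma(1-p)/2}\ge p+\frac{\gamma p(1-p)}2\ge p+3\zeta .$$

So a favorable signal gives $M_{u+1}\ge M_u+\zeta$.

*Step 2: Terms with appreciable effort.* Suppose $i$ holds office at $u$ with $e_u\ge\zeta$ and $\pi^i_u<1$. Define

$$\omega=\tfrac12(1-\delta)\min\{k(a):a\in A,\ a\ge\zeta\}>0,\qquad D'=1+\lfloor\log\omega/\log\delta\rfloor .$$

Some $a\ge\zeta$ lies in $B(W_u)$. Comparing it with zero effort gives

$$2\omega\le(1-\delta)k(a)\le\delta a\,(f_1-f_0)\cdot W_u\le\max_{s\in S^+}W_u(s).$$

By (A.1), after the maximizing signal we have $\delta^{u'-u-1}V_{u'}\ge\omega$ with probability at least $\omega$. In that event $u'\le u+D'$. The waiting time has the same law for a good type. So, with conditional $\mathbb P^i_G$-probability at least $f_*\omega$, the signal is favorable and $i$ is next in office within $D'$ periods.

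*Step 3: One round.* Define increasing thresholds

$$d_j=(1-b)\Big(\frac{\gamma}{4R}\Big)^{T-j},\qquad j=0,\dots,T .$$

They satisfy $R\sum_{l<j}d_l\le\gamma d_j/2$.

A *round* starts at a term $r$ of $i$ with $\pi^i_r<1$. Let $u=r+j$ be the first date in $[r,r+T]$ at which $i$ holds office and $1-e_{r+j}\ge d_j$. A slack term meets this requirement. So $u$ exists with conditional $\mathbb P^i_G$-probability at least $\varepsilon R^{-T}$. Each earlier term $r+l$ in the round has $1-e_{r+l}<d_l$, and in particular $e_{r+l}>0$. By (A.3),

$$0<o_u\le o_r\exp(\gamma d_j/2)\le2o_r . \tag{A.4}$$

If $e_u<\zeta$, say the round *succeeds* when $s_u$ is favorable, and start no further round.

If $e_u\ge\zeta$, say it succeeds when the event of Step 2 occurs, and start a new round at $i$'s next term $r'$. In this case $r'\le r+T+D'$. By (A.3) and (A.4),

$$0<o_{r'}\le o_u\exp(-\gamma d_j)\le o_r\exp(-\gamma d_0/2). \tag{A.5}$$

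Each round succeeds with conditional $\mathbb P^i_G$-probability at least $\rho:=\varepsilon R^{-T}f_*\omega$.

*Step 4: Iteration.* Choose an integer $n$ such that

$$\frac{1-\pi_0}{\pi_0}\exp(-n\gamma d_0/2)<\frac{1-m'}{m'},$$

and put $H=n(T+D')$. Start the first round at $t$ and run at most $n$ rounds. With conditional $\mathbb P^i_G$-probability at least $\rho^n$, every round that starts succeeds. Under $\mathbb P$, this event has conditional probability at least $\pi_0\rho^n$. On it there are two possibilities.

- All $n$ rounds end as in (A.5). Then $i$'s reputation exceeds $m'$ by date $t+H$.
- Some round ends with $e_u<\zeta$ and a favorable signal, where $u+1\le t+H$. By (A.4) and (A.5), $o_u\le2o_t$, so $\pi^i_u\ge\pi_0/2$. Either $\pi^i_u>m'$, or Step 1 gives $M_{u+1}\ge M_u+\zeta$.

By Lemma 3, $M_t\le m\le m'-\zeta$. In every case, then, $M$ rises by at least $\zeta$ between two dates in $[t,t+H]$. By the Cauchy–Schwarz inequality, the sum in the lemma is at least $\zeta^2/H$. Take $\beta=\pi_0\rho^n\zeta^2/H$. ∎

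**Proof of Proposition 3.** Let $\bar c=\min\{c_2,(\pi_0-b)/2\}$, and let $\nu$ be the number of entrants. Each reputation is a martingale, so $M_t$ is a submartingale with values in $[0,1]$. Hence

$$\mathbb E[(M_{u+1}-M_u)^2]=\mathbb E[M_{u+1}^2-M_u^2]-2\,\mathbb E[M_u(M_{u+1}-M_u)]\le\mathbb E[M_{u+1}^2-M_u^2].$$

The left sides therefore sum to at most one. Now sum Lemma 4 over entry dates. Each squared increment is counted at most $H$ times, so $\mathbb E[\nu]\le H/\beta$.

In a slack term, (2.2) gives $\alpha_t-e_t\ge\pi_0-c-b\ge(\pi_0-b)/2$. In Lemma 2, the difference $Z_0-Z_n$ is at most $-\log(1-\pi_0)$, and it is zero unless $i$ enters. Together with (A.2), this yields

$$\mathbb E^i_O[\text{number of terms of }i]\le C'\,\mathbb P^i_O(i\text{ enters}),\qquad C'=\frac{-2(T+1)\log(1-\pi_0)}{\varepsilon\tau^2(\pi_0-b)^2}.$$

Multiplying by $1-\pi_0$ and summing over $i$ gives $\mathbb E[L]\le C'\,\mathbb E[\nu]\le C'H/\beta$. ∎

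#### A.2.4. Equilibrium Constructions

In both constructions the public device designates an officeholder in each period. An opportunist who is appointed without being designated chooses zero effort. A deviating voter therefore gets at most the reputation of the politician she appoints. Play after such a period affects no Nash equilibrium condition.

**Proof of Proposition 2, part 1.** Put $\Delta(w)=\delta(f_1-f_0)\cdot w/(1-\delta)$. The set $B(w)$ consists of the maximizers of $a'\Delta(w)-k(a')$ over $a'\in A$.

Let $w^0$ witness that $a$ is strictly sustainable. Since $a>0$, we have $\Delta(w^0)>0$. Adding two optimality inequalities shows that

$$\Delta(W)>\Delta(w^0)\quad\Longrightarrow\quad B(W)\subseteq[a,1]. \tag{A.6}$$

Scale $w^0$ up slightly to a vector $w$ that still satisfies $\bar w:=\max_s w(s)<J(w)$. Choose $K\ge2$ with

$$\Delta(w)-\frac{\delta^K}{1-\delta}>\Delta(w^0). \tag{A.7}$$

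*The appointment rule.* Politician 1 serves first. After each term the incumbent is retained with some probability $r$. Otherwise office passes to the next politician in the cyclic order on $\{1,\dots,K\}$.

Given a profile, let $s$ be the latest signal and $p$ the incumbent's updated reputation. Let $V'\ge1-\delta$ be his optimal value as an opportunist if he is retained. Put $r^0=\min\{1,w(s)/V'\}$, and require

$$r=1\ \text{ if }p>\pi_0,\qquad r\in[r^0,1]\ \text{ if }p=\pi_0,\qquad r=r^0\ \text{ if }p<\pi_0 .$$

This rule has a closed graph and nonempty convex values. By the argument of Section A.1, some profile follows it and has opportunists best responding at every history of the rotation.

*Continuation values.* Let $\underline V$ be the infimum of officeholders' values over these histories, and let $g=\max\{0,\bar w-\underline V\}$. In every term,

$$W(s)\ge r^0V'=\min\{V',w(s)\}\ge w(s)-g .$$

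Hence $\underline V\ge J(w)-\delta g\ge\bar w-\delta g$. This gives $g\le\delta g$, so $g=0$. Thus $W\ge w$ in every term.

A displaced politician waits at least $K-1$ periods. So $W(s)\le w(s)+\delta^{K-1}$ whenever signal $s$ leaves his reputation strictly below $\pi_0$.

*Effort.* Consider a term that begins with reputation at most $\pi_0$. If $e<1$, every unfavorable signal leaves the reputation strictly below $\pi_0$. The two bounds on $W$ then give

$$\Delta(W)\ge\Delta(w)-\frac{\delta^K}{1-\delta}.$$

By (A.6) and (A.7), $e\ge a$. This inequality also holds if $e=1$.

*Voters.* On the path, everyone other than the designated politician has reputation at most $\pi_0$. So a deviation yields at most $\pi_0$. If the designated politician has reputation above $\pi_0$, he is the incumbent, and retaining him yields more than $\pi_0$. Otherwise, appointing him yields at least $a-c\ge\pi_0$. The profile is an equilibrium.

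Finally, suppose $\bar a<1$, and apply Lemma 1 with some $b\in(\bar a,1)$. At every date the officeholder is an opportunist with probability at least $(1-\pi_0)^K$. In a slack term an opportunist chooses effort below $1$ with probability at least $1-b$. So, for every $t$,

$$\mathbb P(a_u<1\text{ for some }u\ge t)\ge(1-\pi_0)^K\varepsilon(1-b).$$

Eventual full effort would make the left side tend to zero. ∎

**Proof of Proposition 2, part 2.** Let $1\in B(w)$ and $\max_s w(s)\le v:=J(w)$. Since $c<1-\pi_0$, we can choose $e<1$ so close to $1$ that $\alpha=\pi_0+(1-\pi_0)e$ satisfies

$$\max_s\frac{\pi_0f_1(s)}{f_\alpha(s)}\le\alpha-c . \tag{A.8}$$

The correspondence $\lambda\mapsto\operatorname{conv}B(\lambda w)$ on $[0,1]$ is upper hemicontinuous and has interval values. Its image is therefore connected, and it contains $0$ and $1$. Choose $\lambda$ with $e\in\operatorname{conv}B(\lambda w)$.

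Retain an officeholder with probability $\lambda w(s)/v$ after his first term, and with probability $w(s)/v$ after each later term. Otherwise draw afresh, and never recall him. His value in later terms is $v$, and full effort is optimal there. In his first term it is optimal to mix with mean $e$.

Reputations move only in first terms. By (A.8), none exceeds $\alpha-c$, while the designated politician always gives the voter at least $\alpha-c$. So this is an equilibrium.

The vector $w$ is not constant, since it induces effort. As $f_1$ has full support, every officeholder is eventually dismissed. Careers are independent and identically distributed, and each begins with effort below $1$ with positive probability. So eventual full effort fails. ∎

#### A.2.5. The Equivalence Theorem

**Proof of Theorem 1.** By Proposition 3, statement 4 implies statement 3 for all small $c$. Clearly 3 implies 2, and 2 implies 1.

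For the converse, let $\delta^*$ be the infimum of the discount factors at which $\bar a\ge\pi_0$, with $\delta^*=1$ if there are none. Suppose statement 4 fails at $\delta\ne\delta^*$. Then some $a\ge\pi_0$ is sustainable at some $\delta'<\delta$, with a witness $w'$. Put

$$w=\frac{\delta'(1-\delta)}{\delta(1-\delta')}\,w'.$$

The officeholder's objective at $(\delta,w)$ is $(1-\delta)/(1-\delta')$ times his objective at $(\delta',w')$. So, at discount factor $\delta$, we have $a\in B(w)$ and $\max_s w(s)\le(\delta'/\delta)J(w)<J(w)$. Thus $a$ is strictly sustainable. Statement 1 now fails, by part 1 of Proposition 2 if $\bar a<1$ and by part 2 if $\bar a=1$. ∎

**Proof of Corollary 1.** If FEI fails, then $\bar a=0<\pi_0$ and Proposition 3 applies. If FEI holds, then $\bar a=1$ and part 2 of Proposition 2 applies. ∎

### A.3. Other Results

#### A.3.1. Finite Pools and the Speed of Selection

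Equations (2.1) and (2.2) remain valid with correlated types, although reputations may now move out of office.

**Proof of Theorem 2, part 1.** Work under $\mathbb P^i_O$, on the event that $i$ serves infinitely often. Fix $b\in(0,1]$ and a date $n$. Let $E_n$ be the event that $i$ has a term with $e_u<b$ at some $u\ge n$. By Lemma 1, $\mathbb P^i_O(E_n\mid\mathcal F_t)\ge\varepsilon$ for infinitely many $t$. By Lévy's zero–one law, $E_n$ occurs.

This holds for every $n$ and every rational $b$. So $\liminf e_t=0$ along $i$'s terms. By Lemma 2, $\alpha_t-e_t\to0$ along those terms. Then (2.2) gives $\liminf_t M_t=0$.

If $j$ is good, however, then $\inf_t\pi^j_t>0$ almost surely, because $1/\pi^j_t$ is a nonnegative supermartingale under $\mathbb P^j_G$. So on $G$ no opportunist serves infinitely often. The pool is finite, and hence $L<\infty$. ∎

**Proof of Theorem 2, part 2.** In the infinite pool, $L$ is at least the number of opportunists who precede the first good type. That number has mean $(1-\pi_0)/\pi_0$.

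For the upper bounds, let $\mathbb Q=\mathbb P(\,\cdot\mid G)$. In the infinite pool, $\mathbb Q=\mathbb P$. Define

$$q^i_t=\mathbb Q(i\text{ is good}\mid\mathcal F_t)=\frac{\pi^i_t}{\mathbb P(G\mid\mathcal F_t)},\qquad \widetilde M_t=\sup_i q^i_t .$$

Then $\widetilde M_t\ge x$, where $x=\pi_0$ for the infinite pool and $x=1/N$ for a finite pool. For $p\in[0,1]$, let

$$\varphi(p)=\int_x^1\frac{(p-y)^+}{y^2(1-y)}\,dy .$$

This function is convex and nondecreasing, and $0\le\varphi\le1/x-1$. So $\varphi(\widetilde M_t)$ is a bounded $\mathbb Q$-submartingale.

Put $\underline f=\min_{a,s}f_a(s)$. Consider a term with $e_t=0$. By (2.2), the officeholder has the best reputation, so $q:=q^{i_t}_t=\widetilde M_t$. Suppose $q<1$. An opportunist chooses zero effort almost surely in this term, whatever the other politicians' types. So the updated value of $q$ is $q'=qf_1(s_t)/[qf_1(s_t)+(1-q)f_0(s_t)]$, and its conditional mean under $\mathbb Q$ is $q$.

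With probability at least $\underline f$ the signal is favorable. Then $q'\ge q+h$, where $h=\gamma q(1-q)$. On $(q,q+h)$ we have $\varphi''\ge1/[4q^2(1-q)]$. The remainder

$$\varphi(q')-\varphi(q)-\varphi'(q)(q'-q)$$

is always nonnegative, and after a favorable signal it is at least $h^2/[8q^2(1-q)]=\gamma^2(1-q)/8$. Since $\widetilde M_{t+1}\ge q'$, in every period

$$\mathbb E_{\mathbb Q}\big[\varphi(\widetilde M_{t+1})-\varphi(\widetilde M_t)\mid\mathcal F_t\big]\ge\frac{\underline f\gamma^2}8\,\mathbf 1\{e_t=0\}\,(1-q^{i_t}_t).$$

Let $L_0$ count the terms with $e_t=0$ that are served by opportunists. Summing over $t$ gives

$$\mathbb E_{\mathbb Q}[L_0]\le\frac8{\underline f\gamma^2}\Big(\frac1x-1\Big).$$

It remains to transfer Lemma 1 to $\mathbb Q$. Compare $\mathbb P^i_O$ with $\mathbb Q(\,\cdot\mid i\text{ is an opportunist})$, when the latter is defined. Under both, the public device and the appointments have the same conditional laws, and each signal has conditional probability in $[\underline f,1]$. So the last statement of Lemma 1 holds under the second measure with $\varepsilon\underline f^{\,T}$ in place of $\varepsilon$. Counting as in (A.2) and summing over $i$ gives

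$$\mathbb E_{\mathbb Q}[L]\le\frac{T+1}{\varepsilon\underline f^{\,T}}\,\mathbb E_{\mathbb Q}[L_0]\le\frac{8(T+1)}{\varepsilon\underline f^{\,T+1}\gamma^2}\Big(\frac1x-1\Big).\qquad∎$$

#### A.3.2. The Game Without Recall

**Proof of Theorem 3.** Choose $\bar\delta$ so that $\delta\tau\gamma(1-\kappa)/2>(1-\delta)\kappa$ for all $\delta>\bar\delta$. Fix such a $\delta$ at which FEI fails, and choose $n\ge2$ with

$$\tfrac12\,\delta\tau\gamma(1-\kappa)(1-\delta^{n-1})>(1-\delta)\kappa . \tag{A.9}$$

Take $T$ from the last statement of Lemma 1. That lemma uses only the politician's optimality, so it applies to a career without recall. Let $\Lambda=\max_s f_1(s)/f_0(s)$ and $\bar\pi=\Lambda^{-(n+T)}/4$. By (2.1), one term multiplies a reputation by at most $\Lambda$.

*Construction.* Each entrant is either a *regular* or a *caretaker*, and the first is a regular. A *record* consists of the incumbent's status and his signals so far. A nonempty record is *protected* if he is a regular, his first signal was favorable, and he has served fewer than $n$ terms. All other nonempty records are *unprotected*. Every extension of an unprotected record is unprotected.

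An incumbent dismissed at a protected record is succeeded by a caretaker. Any other dismissed incumbent is succeeded by a regular.

Let strategies depend only on the record, and let $e^*$ be an opportunistic regular's probability of working in his first term. Provisionally, assign voters the following payoffs from replacement:

$$\begin{cases}\pi_0-c&\text{at protected records,}\\ \pi_0+(1-\pi_0)\max\{e^*,\tfrac12\}-c&\text{at unprotected records.}\end{cases}$$

These payoffs are continuous in the profile. By the argument of Section A.1, there is a profile in which everyone best responds at every record and reputations follow (2.1). It is a perfect Bayesian equilibrium once we show that the provisional payoffs are the true ones. That is, we need that opportunistic caretakers shirk in their first term and that $e^*\ge1/2$.

*Unprotected incumbents are dismissed.* Consider a career of either status. Take an unprotected record with at most $n$ signals that this career reaches with positive probability. Suppose the incumbent is retained there with positive probability. By Lemma 1, he is then retained with positive probability at some record with at most $n+T$ signals at which $e=0$. That record is unprotected. Retention there yields his reputation, which is at most $\Lambda^{n+T}\pi_0<1/4$. Replacement yields at least $1/2-c>1/4$. This is a contradiction.

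So a caretaker is dismissed after one term, and he shirks if he is an opportunist. A regular is dismissed after a first signal outside $S^+$, and in any case after $n$ terms.

*Regulars work.* Suppose $e^*\le1/2$. By (A.3), a favorable first signal reduces the odds against a regular to at most $1-\gamma/2$ times the prior odds. If he works from then on, his signals have law $f_1$, and the odds form a nonnegative martingale. By the maximal inequality, they stay strictly below the prior odds with probability at least $\gamma/2$.

On that event his reputation exceeds $\pi_0$, so voters strictly prefer to retain him at every protected record. Hence his continuation values after the first term satisfy

$$W(s)\ge\tfrac12\gamma(1-\kappa)(1-\delta^{n-1})\ \text{ for }s\in S^+,\qquad W(s)=0\ \text{ otherwise.}$$

By (A.9), working in the first term is strictly optimal. This contradicts $e^*\le1/2$, so the profile is an equilibrium.

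Nobody serves more than $n$ terms, and a regular enters at least once every $n+1$ periods. The careers of regulars are independent and identically distributed. By Lemma 1, each contains shirking with positive probability. The strong law of large numbers completes the proof. ∎

To verify the remark after Theorem 3, suppose $w$ sustains full effort, and put $y(s)=\max_{s'} w(s')-w(s)$. Optimality of work gives

$$(1-\delta)\kappa\le\delta(f_0-f_1)\cdot y\le\delta(R-1)f_1\cdot y .$$

The inequality $0<\max_s w(s)\le J(w)$ gives $\delta f_1\cdot y<(1-\delta)(1-\kappa)$. Together these imply $\kappa<1-1/R$.

#### A.3.3. Several Kinds of Opportunists

**Proof of Proposition 4.** Choose $b<\pi_0$ above every kind's $\bar a$. Let $e^\theta_t$ be expected effort given $\mathcal F_t$ and kind $\theta$. Lemma 1 holds for each kind with $e^\theta_t$ in place of $e_t$, and we can choose common constants $T$ and $\varepsilon$. It is trivial for types who never work.

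Lemma 2 also holds for each kind, with $Z_t$ equal to minus the logarithm of the posterior probability of $\theta$. As in the proof of Proposition 3, it follows that $\mathbb E[L]\le C'\,\mathbb E[\nu]$ for some constant $C'$.

It remains to bound $\mathbb E[\nu]$. As before, let $e_t$ and $\mathbb P^i_O$ condition only on the politician not being good. Averaging Lemma 1 over kinds shows that, in each term $t$ of $i$,

$$\mathbb E^i_O\Big[\sum_{u=t}^{t+T}\mathbf 1\{i_u=i\}(1-e_u)\ \Big|\ \mathcal F_t\Big]=\mathbb E^i_O\Big[\sum_{u=t}^{t+T}\mathbf 1\{i_u=i\}(1-a_u)\ \Big|\ \mathcal F_t\Big]\ge\varepsilon(1-b).$$

Put $\eta=\varepsilon(1-b)/[2(T+1)]$. Each summand on the left lies in $[0,1]$, so some summand exceeds $\eta$ with probability at least $\eta$. This is the conclusion of Lemma 1 for $e_t$, with $(1-\eta,\eta)$ in place of $(b,\varepsilon)$.

The proofs of Lemmas 3 and 4 need only $b<1$, so they apply with these constants. They use a politician's optimality in just one other place, Step 2 of Lemma 4. There, $e_u\ge\zeta$ implies $e^\theta_u\ge\zeta$ for some kind with positive posterior probability. Apply Step 2 to that kind, using the smallest $\omega$ and the largest $D'$ across kinds. The bound $\mathbb E[\nu]\le H/\beta$ then follows as before. ∎
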